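\documentclass[11pt]{amsart}

\newtheorem{lemma}{Lemma}
\newtheorem*{hoved}{Main Theorem}
\newtheorem*{grad}{Degree Bound}

\newcommand{\pk}{{{\bf P}^k}}
\newcommand{\pr}[1]{{{\bf P}^{#1}}}
\newcommand{\op}{{\mathcal O}}
\newcommand{\opk}{\op_\pk}
\newcommand{\gA}{{\mathcal A}}
\newcommand{\gB}{{\mathcal B}}
\newcommand{\gC}{{\mathcal C}}
\newcommand{\gE}{{\mathcal E}}
\newcommand{\gF}{{\mathcal F}}
\newcommand{\gG}{{\mathcal G}}
\newcommand{\gH}{{\mathcal H}}
\newcommand{\gI}{{\mathcal I}}
\newcommand{\gK}{{\mathcal K}}
\newcommand{\gL}{{\mathcal L}}
\newcommand{\gP}{{\mathcal P}}
\newcommand{\te}{\otimes}
\newcommand{\sus}{\subseteq}
\newcommand{\lpil}{\longrightarrow}
\newcommand{\pil}{\rightarrow}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title{Resolutions of length two on projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

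A resolution of length two of a subscheme $X \sus \pk$ is an exact sequence
\[ 0 \lpil \gF_2 \lpil \gF_1 \lpil \gF_0 \lpil \gI_X \lpil 0 \]
where each $\gF_i$ is a finite, possibly empty, sum of line bundles.
Suppose $X$ has codimension two. Then $\gF_2$ is a subbundle of $\gF_1$ exactly when
$X$ is locally Cohen-Macaulay, a term which for us includes
equidimensionality. The resolution is {\it linear} if after a twist it reads
\begin{equation} \label{lin}
0 \lpil \opk(-2)^n \lpil \opk(-1)^{2n+r} \lpil \opk{}^{n+r+1}
\lpil \gI_X(r) \lpil 0.
\end{equation}
In that case $\deg X = \binom{r+1}{2} - n$. For $k \geq 3$ the number $r$ is the
{\it initial degree} of $X$, the least degree of a hypersurface containing it.

After classifying linear monads, Fl{\o}ystad \cite{Fl} proposed the complexes
(\ref{lin}) as the next case. He conjectured that one exists with $X$ locally
Cohen-Macaulay of codimension two if and only if $r \geq 0$ and
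\begin{equation} \label{bound}
n \leq \binom{r+3-k}{2}.
\end{equation}
We read the binomial coefficient as $0$ when $r+3-k < 2$. Since $\gI_X(r)$ has
sections, $r \geq 1$ whenever $X$ is non-empty, so the content of the
conjecture is (\ref{bound}).

We show that this inequality is the exact condition for a resolution of length
two to exist, with maps of any degrees. We also construct linear resolutions in more
than half of the range.

\begin{hoved}
Let $k \geq 3$, $r \geq 1$ and $n$ be integers, and put $s = \max(r+2-k,0)$.
\begin{enumerate}
\item There is a locally Cohen-Macaulay subscheme $X \sus \pk$ of codimension two,
initial degree $r$ and degree $\binom{r+1}{2}-n$ having a resolution of length two,
if and only if
\[ n \leq s(s+1)/2. \]
\item If $0 \leq n \leq s(s+5)/4$, there is such an $X$ with the linear resolution
{\rm (\ref{lin})}.
\end{enumerate}
\end{hoved}

The bound in part 1 is (\ref{bound}). So the necessity half of Fl{\o}ystad's
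conjecture holds in every dimension and every characteristic. The two parts allow
the same integers $n \geq 0$ when $s \leq 3$, so the whole conjecture holds for
$r \leq k+1$. For all $r$ and $k$ the largest possible $n$ in (\ref{lin}) is
determined within a factor of two.

We do not settle whether the resolution can be taken linear when
$s(s+5)/4 < n \leq s(s+1)/2$. The first such case is $r = k+2$, $n = 10$.
However, a bounded departure from linearity suffices for almost all of the range.
Given $k$ and $\epsilon > 0$ there is a $w$ such that, for large $r$, every
$n$ with $0 \leq n \leq (1-\epsilon)s(s+1)/2$ occurs with $\gI_X$ of regularity
less than $r+w$. Linearity corresponds to $w=1$.

\medskip

The case $k=2$ of the conjecture and the necessity for $k=3$ are noted in
\cite{Fl}. For $k=3$ the inequality says that $\deg X \geq r$, which holds
because $X$ lies on a cone. Existence for $k=3$ is tied to the maximum genus problem for
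locally Cohen-Macaulay curves. Beorchia, Lella and Schlesinger \cite{BLS} proposed
a construction of curves of maximal genus with degree and initial degree both
equal to $r$. Sammartano and Schlesinger \cite{SaSc} proved that it works in
characteristic zero. Their curves give (\ref{lin}) with $n = \binom{r}{2}$, which
for $r \geq 5$ lies beyond the range of part 2.

We know of no earlier treatment of the conjecture for $k \geq 4$, although the
theorem on monads has been extended to other varieties \cite{MMS}. A dimension
count does not come close to part 2. It guarantees the $n+r+1$ linear syzygies
required in (\ref{lin}) only when $n\binom{k}{2} < rk$, a range which is linear
in $r$.

\medskip

The necessity in part 1 is a case of a bound which holds in any codimension and
for resolutions of any length. Let $S$ be the coordinate ring of $\pk$ and
$I_X \sus S$ the saturated ideal of $X$.

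\begin{grad}
Let $X \sus \pk$ be locally Cohen-Macaulay of dimension $m$, codimension $c \geq 1$
and initial degree $r$. Put $\delta = m+1 - \depth S/I_X$. For every integer $u \geq 1$
with $u\delta \leq m$ we have
\[ \deg X \geq \sum_{j=0}^{r-1} \min \left\{ u, \binom{j+c-1}{c-1} \right\}. \]
\end{grad}

One may always take $u=1$, which gives $\deg X \geq r$. If $X$ is arithmetically
Cohen-Macaulay then $\delta = 0$, and large $u$ gives the classical bound
$\deg X \geq \binom{r+c-1}{c}$. The statement interpolates between these two.
For $c=2$ and $\delta \leq 1$ it is sharp by the Main Theorem. For instance, a locally
Cohen-Macaulay surface in $\pr{4}$ with $H^1_* \gI_X = 0$ and initial degree
$r$ has degree at least $2r-1$, and every degree from $2r-1$ on occurs.

\medskip

Section 1 contains the constructions, all of which are explicit. The linear ones
are built from two vector bundles on $\pr{1}$. In Section 2 we prove the Degree Bound by
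projecting $X$ onto a hypersurface.

The ground field $K$ is arbitrary, and points are taken over its algebraic
closure. For $k \geq 3$ sums of line bundles have no $H^1$ or $H^2$, so a resolution
of length two stays exact under $\Gamma_*$. Hence $X$ has such a resolution if and only if
$I_X$ has projective dimension at most two, that is
\begin{equation} \label{depth}
\depth S/I_X \geq k-2.
\end{equation}

\section{Existence}

In this section $m = k-2 \geq 1$ and
\[ S = K[x,y,z_0,\ldots,z_m], \quad R = K[z_0,\ldots,z_m], \quad T = K[x,y]. \]

We begin with multiple structures on the linear space $x=y=0$.
Fix $w \geq 1$. For $0 \leq j < r$ let $e(j) = \lceil (r-j)/w \rceil$, and put
\[ N_w = \sum_{j=0}^{r-1} \max \{ 0,\, j+1-m e(j) \}. \]

\begin{lemma} \label{mult}
For $0 \leq n \leq N_w$ there is a locally Cohen-Macaulay $X \sus \pk$ of codimension
two, initial degree $r$ and degree $\binom{r+1}{2}-n$, such that $X$ has a resolution of
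length two and $I_X$ is $(r+w-1)$-regular.
\end{lemma}

\begin{proof}
Let
\[ f = z_0^w y^m + z_1^w x y^{m-1} + \cdots + z_m^w x^m. \]
For $0 \leq j < r$ consider the forms $f^{e(j)}\mu$, where $\mu$ is a monomial in $x,y$ of
degree $j - me(j)$. We say that these have level $j$, this being their degree in
$x,y$. There are $N_w$ such forms. List them by decreasing level, let
$g_1, \ldots, g_n$ be the first $n$, and put
\[ I = (x,y)^r + Rg_1 + \cdots + Rg_n. \]
Suppose $g_i$ has level $j$. If $j = r-1$, then $xg_i$ and $yg_i$ lie in $(x,y)^r$.
Otherwise they are divisible by $f^{e(j+1)}$. They are then $R$-linear combinations of
the forms of level $j+1$, all of which precede $g_i$ in the list. So $I$ is an ideal.

The total degree $d_i = j + we(j)$ of $g_i$ satisfies $r \leq d_i \leq r+w-1$.
Hence the least degree of a form in $I$ is $r$. Over $R$ we have the presentation
\[ \bigoplus_{i=1}^n R(-d_i) \lpil \bigoplus_{j=0}^{r-1} R(-j)^{j+1}
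   \lpil S/I \lpil 0. \]
At each point of $\pr{m} = \mbox{Proj}\, R$, the form $f$ becomes a non-zero binary
form, so the $g_i$ stay linearly independent. The first map is therefore injective on
every fiber. So $S/I$ defines a vector bundle on $\pr{m}$ of rank $\binom{r+1}{2}-n$.
This rank is positive since no form in the list has level $0$.

It follows that the scheme $X$ defined by $I$ is finite and flat over $\pr{m}$. Thus it is
locally Cohen-Macaulay of dimension $m$ and has the stated degree. The
presentation is a free resolution over $R$, and depth and regularity may be computed
over $R$. So $\depth S/I \geq m \geq 1$ and $S/I$ is $(r+w-2)$-regular. Hence $I = I_X$,
this ideal is $(r+w-1)$-regular, and (\ref{depth}) holds.
\end{proof}

\noindent {\sl Note.} For $w=r$ and $n = N_r$ the ideal is $(f) + (x,y)^r$. When
$k=3$ this is the familiar multiple line on a surface. See \cite{Va} for
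multiple structures on linear spaces in general.

The $j$-th term of $N_w$ differs by at most $m$ from $\max\{0, j-m(r-j)/w\}$.
So for fixed $m$ and $w$
\[ N_w = \frac{w}{w+m} \cdot \frac{r^2}{2} + O(r). \]
This proves the assertion about regularity in the introduction.

\medskip

We turn to linear resolutions. On $\pr{1} = \mbox{Proj}\, T$ let
\[ \gA = \bigoplus_{i=1}^p \op(a_i), \qquad \gB = \bigoplus_{j=0}^p \op(b_j), \]
where $p \geq 1$, all $a_i \geq 0$ and all $b_j \geq -1$.

\begin{lemma} \label{cone}
Suppose there are maps $\psi : \gA \pil \gB(1)$ and
$\phi_0, \ldots, \phi_m : \gA \pil \gB$ such that
\begin{itemize}
\item[a.] $\psi$ is injective on every fiber,
\item[b.] $\sum z_i \Gamma(\phi_i) : \Gamma(\gA) \pil \Gamma(\gB)$ is injective
at every point $(z_0 : \cdots : z_m)$ of $\pr{m}$.
\end{itemize}
Then there is a locally Cohen-Macaulay $X \sus \pk$ of codimension two with
resolution {\rm (\ref{lin})}, where
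\[ n = h^0 \gA, \qquad r = p + h^0 \gB - h^0 \gA. \]
\end{lemma}

\begin{proof}
For $e \geq -1$ let $M(\op(e))$ be the submodule $(x,y)^{e+1}S(e+1)$ of $S(e+1)$.
Extend this notation to direct sums $\gE$ of such line bundles. The usual
resolution of a power of $(x,y)$ is
\begin{equation} \label{power}
0 \lpil \Gamma(\gE) \te S(-1) \stackrel{\kappa}{\lpil} \Gamma(\gE(1)) \te S
\lpil M(\gE) \lpil 0,
\end{equation}
where $\kappa(v \te 1) = xv \te y - yv \te x$.

Regard $\psi$ and the $\phi_i$ as matrices of forms in $x,y$. Each $\phi_i$ gives a
map $M(\gA) \pil M(\gB)$. It lifts to the resolutions (\ref{power}) by the constant
matrices $\Gamma(\phi_i(1))$ and $\Gamma(\phi_i)$. Since
$\Gamma(\gB(2)) = T_1 \cdot \Gamma(\gB(1))$, the matrix $\psi$ gives a map
$M(\gA)(-1) \pil M(\gB)$. This map and both resolutions are defined over $T$, so it
lifts by matrices of linear forms in $x,y$ alone. Adding up, we get a lifting of
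\[ \Phi = \psi + \sum_{i=0}^m z_i \phi_i : M(\gA)(-1) \lpil M(\gB). \]
The sheafified mapping cone of this lifting is a complex
\begin{equation} \label{mc}
\Gamma(\gA) \te \opk(-2) \pil
\bigl( \Gamma(\gA(1)) \oplus \Gamma(\gB) \bigr) \te \opk(-1) \pil
\Gamma(\gB(1)) \te \opk.
\end{equation}
Its cokernel is the sheaf associated to the cokernel of $\Phi$. Since
$h^0 \gA(1) = n+p$ and $h^0 \gB(1) = h^0 \gB + p+1$, the three ranks are $n$, $2n+r$ and
$n+r+1$.

The first map of (\ref{mc}) is injective on every fiber. At a point with
$(x,y) \neq (0,0)$ its first component $\kappa$ is injective, because $M(\gA)$
is locally free there. At a point with $x=y=0$ its second component is, up to sign,
$\sum z_i\Gamma(\phi_i)$, which is injective by b. So the cokernel $\gF$ of the
first map is a vector bundle of rank $n+r$ with $c_1(\gF) = -r$.

Now consider the induced map $\gF \pil \opk{}^{n+r+1}$ at a point of the line
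$z_0 = \cdots = z_m = 0$. There $(x,y) \neq (0,0)$, so locally its cokernel is that
of the $p+1$ by $p$ matrix $\Phi$. At the point this matrix equals $\psi$, which has rank
$p$ by a. So the cokernel has a one-dimensional fiber, and
$\gF \pil \opk{}^{n+r+1}$ has maximal rank at the point.

The degeneracy scheme $X$ of this map thus misses a line, and so has codimension
at least two. By the Hilbert-Burch theorem, \cite{Ei} Theorem 20.15, the map is injective,
its cokernel is $\gI_X(r)$, and $X$ is empty or locally Cohen-Macaulay of codimension
two. By b. we have $r \geq p \geq 1$, and the resolution gives
$H^0 \gI_X(r-1) = 0$. So $X$ is not empty.
\end{proof}

We shall satisfy b. by arranging that $\sum z_i\Gamma(\phi_i)$ is multiplication by
the polynomial
\[ z(\sigma) = z_0 + z_1 \sigma + \cdots + z_m \sigma^m. \]
Its matrix is the band matrix from which the monads of \cite{Fl} are built.

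\begin{lemma} \label{data}
Let $a \geq 0$, $l \geq 1$, $h \geq m$ and $0 \leq e \leq 3l/2$ be integers with
$a+e \geq 1$. There are bundles and maps as in Lemma \ref{cone} with
\[ n = a(l+1) + e, \qquad r = a+l+h. \]
\end{lemma}

\begin{proof}
Take a second projective line, with affine coordinate $\sigma$, and map it to $\pr{1}$
by $\nu : \sigma \mapsto \sigma^{a+1}$. For $D \geq 0$ the space of sections of
$\nu_*\op(D-1)$ is the space $V_D$ of polynomials in $\sigma$ of degree less than $D$.
Sorting monomials by their exponent modulo $a+1$ gives
\[ \nu_* \op(D-1) = \bigoplus_{i=0}^a \op(D_i - 1), \]
where $D_i$ counts the integers in $[0,D-1]$ congruent to $i$.

Put $d = a(l+1)+l = (a+1)(l+1)-1$ and
\[ \gA_0 = \nu_*\op(d-1) = \op(l)^a \oplus \op(l-1), \qquad
   \gH = \nu_*\op(d+h-1). \]
As $h \geq 1$ we have $\gH = \oplus_{j=0}^a \op(c_j)$ with all $c_j \geq l$.
Since $m \leq h$, multiplication by $\sigma^i$ gives maps
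$\mu_i : \gA_0 \pil \gH$ for $i = 0,\ldots,m$. On sections, $\sum z_i\mu_i$ is the
injective map $V_d \pil V_{d+h}$ given by multiplication by $z(\sigma)$.

Suppose first that $e \leq l$. Let
\[ \gA = \op(l)^a \oplus \op^e, \qquad \gB = \gH \oplus \op(-1)^e. \]
Define $\iota : \gA \pil \gA_0$ by the identity on $\op(l)^a$ and by $e$ independent
sections of $\op(l-1)$. It is injective on sections, so the maps
$\phi_i = (\mu_i \iota, 0)$ satisfy b. We get $n = a(l+1)+e$ and
\[ r = (a+e) + (d+h) - n = a+l+h. \]

Suppose next that $e = l+t$ with $1 \leq t \leq l/2$. Let
\begin{align*}
\gA_1 &= \op(l)^a \oplus \op(1)^t \oplus \op^{l-2t}, \\
\gA &= \gA_1 \oplus \op^t, \\
\gB &= \gH \oplus \op^t \oplus \op(-1)^{l-t}.
\end{align*}
Define $\iota : \gA_1 \pil \gA_0$ as follows. It is the identity on $\op(l)^a$. It
maps the $j$-th copy of $\op(1)$ to $\op(l-1)$ by $x^{2j-2}y^{l-2j}$, for $j = 1, \ldots, t$.
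This accounts for $2t$ of the $l$ monomials of degree $l-1$, and we use the
remaining ones to define $\iota$ on $\op^{l-2t}$. Then $\iota$ identifies
$\Gamma(\gA_1)$ with $V_d$.

We extend this to identifications
\[ \Gamma(\gA) = V_{d+t}, \qquad \Gamma(\gB) = V_{d+h+t}, \]
letting the sections of the summand $\op^t$ correspond in each case to the $t$ highest
monomials. On $\gA_1$ let $\phi_i$ be $\mu_i\iota$. A map $\op \pil \gB$ is an arbitrary
section of $\gB$. So on $\op^t$ we may let $\phi_i$ send the basis element
$\sigma^j$ to the section $\sigma^{i+j}$. Then $\sum z_i\Gamma(\phi_i)$ is multiplication
by $z(\sigma)$ on all of $V_{d+t}$, and b. holds. Here $\gA$ has rank $a+l$, so
$n = d+t = a(l+1)+e$ and $r = a+l+h$.

It remains to give $\psi$. In both cases
\[ \gA \cong \op(l)^a \oplus \gC, \qquad \gB(1) \cong \gH(1) \oplus \gC, \]
where $\gC$ is $\op^e$ or $\op(1)^t \oplus \op^{l-t}$ respectively. Let $\psi$ be the
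identity on $\gC$. For $j = 1,\ldots,a$ let it map the $j$-th copy of $\op(l)$ to
$\op(c_{j-1}+1) \oplus \op(c_j+1)$ by $(x^{c_{j-1}+1-l}, y^{c_j+1-l})$. One maximal
minor of $\psi$ is then a power of $x$ and another is a power of $y$. So a. holds.
\end{proof}

\begin{proof}[Proof of the existence statements in the Main Theorem]
1. For $n < 0$ take the ideal $(x^r, x^{r-1}y, \ldots, xy^{r-1}, y^{r-n})$. It
defines an arithmetically Cohen-Macaulay scheme with the required invariants.
For $n \geq 0$ use Lemma \ref{mult} with $w=r$. Then all $e(j) = 1$ and
$N_r = 1 + 2 + \cdots + s = s(s+1)/2$.

2. For $n=0$ take the ideal $(x,y)^r$. Assume $n \geq 1$, so that $s = r-m \geq 1$.
Let $q$ be the least positive integer with $4n \leq q(q+5)$. Then $q \leq s$. Put
\[ a = \lfloor q/2 \rfloor, \quad l = \lceil q/2 \rceil, \quad h = r-q \geq m,
   \quad e = n - a(l+1). \]
For either parity of $q$ we have $a(l+1) + 3l/2 = q(q+5)/4$, so $e \leq 3l/2$.
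By the minimality of $q$
\[ 4n > (q-1)(q+4) \geq (q+1)^2 - 4 \geq 4a(l+1) - 4, \]
so $e \geq 0$. Also $a+e \geq 1$ since $n \geq 1$. Lemmas \ref{data} and \ref{cone} now
give (\ref{lin}) with the prescribed $n$ and $r$.
\end{proof}

\section{Necessity of the bound}

A vector bundle with a short resolution and no generators of negative degree has no
positive subsheaves of small rank. The precise statement is the following.

\begin{lemma} \label{sub}
Let $\gG$ be a vector bundle on $\pr{N}$ with a resolution of length at most
$\delta$ by sums of line bundles $\op(-e)$, $e \geq 0$. Let $\gK \sus \gG$ be a
coherent subsheaf of rank $u \geq 1$. If $u\delta < N$ then $c_1(\gK) \leq 0$.
\end{lemma}

\begin{proof}
Let $b = c_1(\gK)$. The double dual of $\wedge^u \gK \pil \wedge^u \gG$ is a non-zero
map $\op(b) \pil \wedge^u \gG$. Antisymmetrization embeds $\wedge^u\gG$ in
$\gG^{\te u}$ in any characteristic. Hence $H^0 \gG^{\te u}(-b) \neq 0$.

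Since $\gG$ is locally free, the $u$-th tensor power of its resolution is a resolution
$\gP_\bullet$ of $\gG^{\te u}$. It has length at most $u\delta \leq N-1$, and its terms
are again sums of $\op(-e)$ with $e \geq 0$. If $b > 0$, then
$H^i \gP_i(-b) = 0$ for $i = 0, \ldots, N-1$. Breaking $\gP_\bullet$ into short exact
sequences gives $H^0 \gG^{\te u}(-b) = 0$, a contradiction.
\end{proof}

\noindent {\sl Note.} For $\delta = 1$ this kind of vanishing is used by Bohnhorst and
Spindler \cite{BoSp} to prove stability, and the argument with Fitting ideals in
\cite{Fl} plays a similar role. We apply it to the bundle of relations of a projection
onto a hypersurface. Such bundles were used by Lazarsfeld \cite{La} to bound regularity.

\begin{proof}[Proof of the Degree Bound]
Hypotheses and conclusion are unchanged by extending $K$, so we assume $K$ is
algebraically closed. Choose coordinates
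\[ S = R[y_1, \ldots, y_{c-1}], \qquad R = K[z_0, \ldots, z_{m+1}], \]
such that the $z_i$ have no common zero on $X$. Then $S/I_X$ is a finite $R$-module,
and the projection $\pi : X \pil \pr{m+1}$ is finite.

Let $L \sus S$ be the free $R$-module spanned by the monomials in the $y_i$ of degree
at most $e$. We take $e \geq r$ so large that $L \pil S/I_X$ is onto. Let
$G = L \cap I_X$ be the kernel. Sheafifying on $\pr{m+1}$ and twisting by $r$ gives
\[ 0 \lpil \gG \lpil \gL \lpil \pi_*\op_X(r) \lpil 0. \]
The sheaf on the right is Cohen-Macaulay of codimension one. It therefore has local
projective dimension at most one, and $\gG$ is a vector bundle. Moreover
$c_1(\pi_*\op_X(r)) = \deg X$.

By the Auslander-Buchsbaum formula, $S/I_X$ has projective dimension
\[ (m+2) - (m+1-\delta) = \delta + 1 \]
over $R$. So $G$ has projective dimension at most $\delta$. As $G \sus I_X$, it vanishes in
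degrees less than $r$, and the same holds for all terms of its minimal free
resolution. Hence $\gG$ satisfies the hypothesis of Lemma \ref{sub} with $N = m+1$.

List the monomials in the $y_i$ of degree less than $r$ by increasing degree. Let
$\mu_1, \ldots, \mu_v$ be the first $u$ of them, or all of them if there are fewer than
$u$. They span a summand
\[ \gL_0 = \bigoplus_{i=1}^v \op(r - \deg \mu_i) \]
of $\gL$. Put $\gK = \gG \cap \gL_0$. The quotient $\gL_0/\gK$ is a subsheaf of the
torsion sheaf $\pi_*\op_X(r)$. So $\gK$ has rank $v$ and
$c_1(\gL_0/\gK) \leq \deg X$. Since $v\delta \leq m$, Lemma \ref{sub} gives
$c_1(\gK) \leq 0$. Therefore
\[ \deg X \geq c_1(\gL_0) = \sum_{i=1}^v (r - \deg \mu_i)
   = \sum_{j=0}^{r-1} \# \{ i \, | \, \deg \mu_i \leq j \}. \]
There are $\binom{j+c-1}{c-1}$ monomials of degree at most $j$ in $c-1$ variables. So
the $j$-th term of the last sum is $\min \{ u, \binom{j+c-1}{c-1} \}$.
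\end{proof}

\begin{proof}[Proof of the necessity in the Main Theorem]
Let $X$ be as in part 1. Then $c=2$ and $m = k-2$, and (\ref{depth}) says that
$\delta \leq 1$. The Degree Bound with $u = k-2$ gives
\[ \binom{r+1}{2} - n = \deg X \geq \sum_{j=0}^{r-1} \min\{k-2,\, j+1\}
   = \binom{r+1}{2} - \frac{s(s+1)}{2}. \]
Hence $n \leq s(s+1)/2$.
\end{proof}

\end{document}
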